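# When repulsion stops an absorbing transition: phase coexistence in quorum-sensing active matter to all orders in gradients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Active particles that switch off their motors in a crowd freeze collectively, unless steric repulsion lets an active liquid coexist with the arrested phase. This coexistence has been described by a local theory and a common-tangent construction. Here we treat flat, monotone interfaces in mean-field theory without expanding the sensing kernel. We first prove, without closing the kinetic equations, that weak contacts cannot sustain a dense arrested phase. At the hydrodynamic level, an exact sum rule then caps the arrested density independently of speed, kernel and stiffness. For hard particles with long-ranged sensing, we prove that coexistence occurs if and only if the close-packing density lies in a finite window. The liquid binodal is unique and vanishes continuously at the upper edge of this window, a transition that the common tangent misses. Finally, we bound the pressure drop across the interface on both sides. For hard particles with a sharp sensing threshold, we obtain both the binodal and the pressure drop in closed form.

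## I. Introduction

Bacteria change their behavior once their population passes a threshold [1], and colloids can be made to do the same by external feedback [2]. Lefranc *et al.* [3] found that Quincke rods need no such control: they roll when dilute and stand still when crowded. In their model, this rule alone freezes the whole system. With repulsion, an active liquid coexists with an arrested phase across a flat interface that carries a pressure drop. They computed the binodals from a common tangent, at leading order in gradients, and expressed the drop as an integral over the unknown interfacial profile.

Binodals of active systems depend on the structure of the interface [4,5], and a general theory now exists at fourth order in gradients [6]. An interface between fully active and fully arrested matter, however, is typically as thin as the sensing range, so no small parameter controls the expansion.

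Two studies go beyond it in models where the speed is an instantaneous function of the sensed density. Fischer *et al.* [7] solved the interface for a step-like response, with repulsion represented by an effective diffusivity. Closest to this work, Nguyen *et al.* [8] simulated repulsive particles whose speed vanishes above a density $\rho_t$, and found a minimal particle size for coexistence. They located it by a heuristic argument: a particle at the edge of a cluster senses half of the cluster's density, so close packing must lie below $2\rho_t$. That argument does not give the liquid binodal or the pressure drop, and it leaves out the reactivation of standing particles by rolling ones.

In this article, we analyze the switching model of Ref. [3] with its full sensing kernel. We first show that repulsion can fail to produce coexistence at any persistence length and any switching rates. We then derive a sum rule that bounds the coexisting densities. For hard particles, it leads to a necessary and sufficient condition for coexistence, with a threshold strictly below the half-density estimate. We finish by computing the pressure drop.

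## II. Model: interfaces between rolling and standing particles

### A. Kinetic description

Rolling particles are two-dimensional active Brownian particles with speed $v_0$ and rotational diffusivity $D_r$. Standing particles move only when pushed. Both have mobility $\mu$. Their densities are $R$ and $S$, and $\rho=R+S$. Following Ref. [3], particles stop at rate $\alpha$ and restart in a random direction at rate $\beta$, where

$$
\alpha=\alpha_0(\tilde\rho-\bar\rho)_+,\qquad \beta=\beta_0\tilde R . \tag{1}
$$

Here $z_+=\max(z,0)$, and $\tilde u=K*u$ is the sensed value of a field $u$. We evaluate the rates on averaged fields, as is appropriate when many particles lie within the sensing range $\ell$. We set

$$
a=\frac{\alpha_0}{\beta_0}>1,\qquad \rho_c=\frac{a\bar\rho}{a-1}.
$$

A homogeneous arrested phase is stable against reactivation above $\rho_c$.

All fields depend on $x$ only, and $K(x)$ is the kernel integrated along the interface. We assume that it is even, bounded, normalized, positive for $|x|<\ell$ and zero otherwise. The density $f(x,\theta)$ of rollers with orientation $\theta$ obeys, in steady state,

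$$
\partial_x(v_0 f\cos\theta+j)=D_r\partial_\theta^2f-\alpha f+\frac{\beta S}{2\pi}, \tag{2}
$$

$$
\partial_x j_S=\alpha R-\beta S. \tag{3}
$$

The currents $j(x,\theta)$ and $j_S(x)$ are those produced by contact forces.

By an *interface* we mean a bounded solution with zero total current and nondecreasing $\rho$. It joins a liquid at $x\to-\infty$, where $R=\rho=\rho_L\in(0,\bar\rho]$, to an arrested phase at $x\to+\infty$, where $R=j_S=0$ and $\rho=\rho_A>\rho_c$.

### B. Hydrodynamic description and its local approximation

The diffusive closure sets $\int f\cos^2\theta\,d\theta=R/2$ and neglects the collisional slowdown of rollers. It describes contacts by a nondecreasing direct pressure $p(\rho)\ge0$, with $j_S=-\mu(S/\rho)\partial_xp$. The total current then vanishes when

$$
D\,\partial_xR+\mu\,\partial_xp=0,\qquad D=\frac{v_0^2}{2(D_r+\alpha)} . \tag{4}
$$

Writing $D\partial_xR=\partial_x(DR)-R\partial_xD$ separates the active stress from the flux proportional to $\nabla\alpha$ identified in Ref. [3].

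When $\ell$ is much larger than the persistence length and the distance diffused between switches, transport drops out of Eq. (3). This *long-range limit* reads

$$
\alpha R=\beta S. \tag{5}
$$

Equations (4) and (5) still contain the kernel to all orders. They imply that $R$ is nonincreasing. It is also positive, since just beyond a first zero we would have $\beta S>0=\alpha R$. The ratio $\rho/R=1+\alpha/\beta$ is therefore continuous, and so are its two nondecreasing factors $\rho$ and $1/R$.

The local theory replaces $K$ by a delta function. The roller density becomes a function $R_0(\rho)$, equal to $\rho$ below $\bar\rho$ and to $(a-1)(\rho_c-\rho)_+$ above. The current takes the form $-\mu\rho\,\partial_xg'(\rho)$ used in Ref. [3], with $\mu\rho g''=DR_0'+\mu p'$.

A common tangent requires $\int_{\rho_L}^{\rho_A}g''d\rho=0$. Since $p'\ge0$ and $D$ is largest in the liquid, this gives $\ln(\bar\rho/\rho_L)\le(a-1)\ln(\rho_c/\bar\rho)$, that is,

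$$
\rho_L^{\rm local}\ge\bar\rho\,(1-1/a)^{a-1}>\bar\rho/e . \tag{6}
$$

For hard particles, such a tangent exists whenever close packing exceeds $\rho_c$. The local theory thus predicts a liquid of finite density however small or soft the particles are. We now show that the unexpanded equations exclude this.

## III. Theory

### A. Weak contacts cannot sustain a dense arrested phase

We start from Eqs. (2) and (3), with no closure. Define $T(z)=\int_z^\infty K$, and a length $d$ by $T(2d)=1/4$. For a density $\rho_*$, let $x_*$ be the point where $\rho$ first exceeds $\rho_*$, with $x_*=\infty$ if it never does. We call contacts $\varepsilon$-weak below $\rho_*$ if

$$
\int|j|\,d\theta+|j_S|\le\varepsilon v_0R\qquad\text{for }x<x_*-d . \tag{7}
$$

Nothing is assumed about the mechanics of the denser region. Appendix A proves the following.

*There are constants $\varepsilon>0$ and $\rho_*<\infty$, depending only on $v_0,D_r,\alpha_0,\beta_0,\bar\rho$ and $K$, such that no interface with $\rho_A>2\rho_c$ satisfies Eq. (7).*

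The reason is a balance of switching events. Rollers are lost at a high rate within sensing distance of dense matter, while reactivation farther out supplies them at a bounded rate. Few rollers then reach the solid, and the momentum flux of the liquid cannot be balanced.

To apply this result to particles of diameter $\sigma$, we use two standard estimates. Collisions in a dilute region give $\varepsilon\sim\rho_*\sigma^2$, and an athermal phase bears a load only if $\rho_A\gtrsim\sigma^{-2}$. With these estimates, sufficiently small particles admit no interface.

### B. A sum rule replaces the common tangent

To obtain explicit bounds, we label points by their density. Let $u$ be a nondecreasing profile with limits $u_\pm$, and let $x_n$ be the point where it crosses the level $n$. Writing $u$ as a superposition of steps gives

$$
\tilde u(x)=u_-+\int_{u_-}^{u_+}T(x_{n'}-x)\,dn' . \tag{8}
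$$

We set $x=x_n$ and integrate over $u_-<n<m$. Because $T(z)+T(-z)=1$, the square $n,n'<m$ contributes exactly $(m-u_-)^2/2$ to the double integral. The rest is nonnegative, so

$$
\int_{u_-}^{m}\left[\tilde u(x_n)-n\right]dn\ge0,\qquad\text{with equality at }m=u_+ . \tag{9}
$$

This holds for every kernel, including for profiles with jumps. The equality is the identity behind the equal-area rule for scalar nonlocal fronts [9,10]. The new difficulty here is that two sensed fields are coupled to each other and to the pressure. For the density profile, we abbreviate $\tilde n=\tilde\rho(x_n)$.

### C. Quorum sensing caps the density of the arrested phase

Consider first a repulsion of finite range, for which $p=0$ below a contact density $\rho_J>\bar\rho$. We use Eqs. (3) and (4), with arbitrary stiffness and switching rates.

Since $R$ must fall to zero, $p$ must become positive, so $\rho_A\ge\rho_J$. Take a level $n<\rho_J$. For $x<x_n$ there are no forces, so $R=\rho_L$ and $\alpha R=\beta S$. Moreover, $\tilde R\le\rho_L$ and $S\le n-\rho_L$. Hence

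$$
\tilde n\le\bar\rho+(n-\rho_L)/a .
$$

Inserting this in Eq. (9) with $m=\rho_J$ gives

$$
\boxed{\;\rho_L\le\frac{a-1}{a+1}\,(2\rho_c-\rho_J).\;} \tag{10}
$$

Coexistence is therefore impossible for $\rho_J\ge2\rho_c$.

Soft particles can be compressed beyond contact, but their density is capped too. Let $p$ be any finite convex pressure, and take the long-range limit. Equation (4) gives $R=F(\rho)$, with

$$
F'(n)=-\frac{2\mu}{v_0^2}\left[D_r+\alpha(\tilde n)\right]p'(n),\qquad F(\rho_L)=\rho_L,\quad F(\rho_A)=0 . \tag{11}
$$

Both $\tilde n$ and $p'$ are nondecreasing, so $F$ is concave. Jensen's inequality gives $\tilde R\le F(\tilde\rho)$, and Eq. (5) yields

$$
a(\tilde n-\bar\rho)\le n\,\frac{F(\tilde n)}{F(n)}\le n\max\left\{1,\frac{\rho_A-\tilde n}{\rho_A-n}\right\}. \tag{12}
$$

The second inequality uses monotonicity of $F$ when $\tilde n\ge n$, and concavity otherwise.

If $\tilde n\ge n$, Eq. (12) reads

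$$
\tilde n-n\le(1-1/a)(\rho_c-n).
$$

This bound therefore holds at all levels $n\le\rho_c$, and it forces $\tilde n<n$ at levels $n>\rho_c$. At those higher levels, Eq. (12) rearranges to

$$
(a-1)(n-\rho_c)(\rho_A-n)\le(n-\tilde n)\left[n+a(\rho_A-n)\right]\le a\rho_A(n-\tilde n).
$$

Integrating the two bounds and using the equality in Eq. (9), we find

$$
\boxed{\;(\rho_A-\rho_c)^3\le3\rho_A(\rho_c-\rho_L)^2,\quad\text{hence}\quad\rho_A<3.11\,\rho_c .\;} \tag{13}
$$

Equation (11) also gives $\rho_L\le2\mu[D_r+\alpha(\rho_A)]\,p(\rho_A)/v_0^2$. Since $\rho_A$ is bounded, the density of any coexisting liquid vanishes as the repulsion weakens or as $v_0$ grows. The local prediction (6) thus overestimates it by an unbounded factor.

### D. Hard particles coexist below a sharp threshold

For hard particles, $\rho\le\rho_J$, with $\rho_J>\rho_c$. The pressure is a nondecreasing function of $x$ that vanishes where $\rho<\rho_J$. We take the long-range limit, put the edge of the close-packed region at $x=0$, and set $r=R/\rho_L$. Then $r=1$ for $x<0$ and $\rho=\rho_J$ for $x>0$. Equation (5) becomes

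$$
\frac{\rho}{r}=\rho_L+\frac{a(\tilde\rho-\bar\rho)_+}{\tilde r}. \tag{14}
$$

Equation (4) now only determines $p(x)$. The binodal is therefore independent of $v_0$, $D_r$ and $\mu$.

Let $\delta=\rho_J-\rho_L$. For $s,q\in(0,1)$, let $z_s\le0$ be the point where $\rho=\rho_L+s\delta$, and $\xi_q\ge0$ the point where $r=q$. By Eq. (8),

$$
\tilde r(z_s)=1-\int_0^1T(\xi_q-z_s)\,dq,\qquad
\tilde\rho(\xi_q)=\rho_J-\delta\int_0^1T(\xi_q-z_s)\,ds .
$$

The two sides of the interface are coupled through the moments

$$
X=\iint q\,T(\xi_q-z_s)\,dq\,ds,\qquad Y=\iint s\,T(\xi_q-z_s)\,dq\,ds .
$$

On the left, Eq. (14) reads $s\,\delta\,\tilde r=a(\tilde\rho-\bar\rho)$. On the right, it reads $aq(\tilde\rho-\bar\rho)=\tilde r(\rho_J-q\rho_L)$. We integrate over $s$ and $q$ respectively. Equation (9) gives $\int\tilde\rho(z_s)ds=(\rho_L+\rho_J)/2$ and $\int\tilde r(\xi_q)dq=1/2$, so

$$
2\delta\,Y=(a-1)(2\rho_c-\rho_J)-(a+1)\rho_L, \tag{15}
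$$

$$
2a\delta\,X=(a-1)(\rho_J-\rho_c)+\nu\rho_L, \tag{16}
$$

where $\nu=2\int_0^1q\,\tilde r(\xi_q)\,dq$.

These moments can be bounded without knowing the profile. The function $T(\xi_q-z_s)$ is nondecreasing in both $q$ and $s$. By Chebyshev's integral inequality, $X$ and $Y$ both lie between $\frac12\iint T$ and $\iint T$, and $\nu\ge1/2$. Applying Eq. (9) to $1-r$ gives $\int_{q_0}^1\tilde r\,dq\le\int_{q_0}^1q\,dq$. Integrating this over $q_0$ gives $\nu\le2/3$.

Dividing Eq. (15) by Eq. (16) and setting $\eta=Y/X$, we obtain

$$
\boxed{\;\rho_L=(a-1)\,\frac{(2a+\eta)\rho_c-(a+\eta)\rho_J}{a(a+1)+\eta\nu},\qquad \tfrac12\le\eta\le2,\quad\tfrac12\le\nu\le\tfrac23 .\;} \tag{17}
$$

This brackets the binodal for every kernel. Appendix B constructs the interface and completes the result.

*There is a threshold $\rho_J^*$ such that an interface exists if and only if $\rho_c<\rho_J<\rho_J^*$. In this window, $\rho_L$ is unique and continuous in $\rho_J$, and it tends to zero at $\rho_J^*$. For every kernel,*

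$$
\boxed{\;\frac{2a+2}{a+2}\le\frac{\rho_J^*}{\rho_c}\le\frac{4a+1}{2a+1}.\;} \tag{18}
$$

For $a=2$, the threshold lies between $1.5\rho_c$ and $1.8\rho_c$. At $\rho_J=1.25\rho_c$, Eq. (17) gives $0.27\le\rho_L/\bar\rho\le0.44$, whereas the common tangent gives at least $0.5$. Both sides of Eq. (18) tend to 2 as $a\to\infty$, so the factor 2 in Eq. (10) cannot be lowered.

The half-density argument of Ref. [8] would place the threshold at $2\bar\rho$ or at $2\rho_c$, depending on which density plays the role of $\rho_t$. By Eq. (18), the threshold lies strictly between these two values for every finite $a$.

The sum rule also explains why that argument works for the model of Ref. [8]. Take a continuous speed $v(\tilde\rho)$ that decreases strictly to zero at $\rho_t$. Within the same closure, $\rho\,v(\tilde\rho)$ is constant outside the close-packed region. Equation (9) then gives the kernel-independent condition

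$$
\int_{\rho_L}^{\rho_J}v^{-1}\!\left[\frac{\rho_Lv(\rho_L)}{n}\right]dn=\frac{\rho_J^2-\rho_L^2}{2}.
$$

As $\rho_L\to0$, this reduces to $\rho_J=2\rho_t$.

### E. Computing the pressure drop

The bulk pressures are $P_L=p_L+v_0^2\rho_L/(2\mu D_r)$ and $P_A=p_A$, where $p_L$ and $p_A$ are the direct pressures of the two phases. Multiplying Eq. (4) by $1+\alpha/D_r$ and integrating gives

$$
P_L-P_A=\frac1{D_r}\int\alpha\,dp . \tag{19}
$$

We now take the long-range limit and set $\rho_m=(\rho_L+\rho_A)/2$. At every level $n>\rho_L$ we have $S>0$, so Eq. (5) requires $\tilde n>\bar\rho$. By Eq. (9), the mean of $\tilde n$ is $\rho_m$. Hence $\rho_m>\bar\rho$, and the mean of $\alpha(\tilde n)$ is $\alpha_0(\rho_m-\bar\rho)$.

For convex $p$, weighting this mean by $p'$ can only raise it, by Chebyshev's inequality. For hard particles, $\tilde\rho\ge\rho_m$ throughout the close-packed region. In both cases,

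$$
\boxed{\;0<\frac{\alpha_0(\rho_m-\bar\rho)}{D_r}\le\frac{P_L-P_A}{p_A-p_L}\le\frac{\alpha_0(\rho_A-\bar\rho)}{D_r}.\;} \tag{20}
$$

This proves the sign observed in Ref. [3] and bounds the drop using bulk quantities alone.

When the sensing threshold is sharp, $\alpha_0\to\infty$ at fixed $\beta_0$, the kernel drops out entirely. We take this limit after the long-range limit. Appendix C shows that, for any convex $p$, the limiting coexisting densities satisfy

$$
\rho_L+\rho_A=2\bar\rho,\qquad
FF'=-\frac{\mu}{v_0^2}\left[2D_rF+\beta_0\rho_L(n-F)\right]p'(n), \tag{21}
$$

with $F(\rho_L)=\rho_L$ and $F(\rho_A)=0$. This boundary-value problem takes the place of the common tangent.

For hard particles with $\bar\rho<\rho_J<2\bar\rho$, the solution is explicit:

$$
\boxed{\;\rho_L=2\bar\rho-\rho_J,\qquad \frac{P_A}{P_L}=\frac1c-\frac{h}{c^2}\ln\left(1+\frac ch\right).\;} \tag{22}
$$

Here $c=1-\beta_0\rho_L/(2D_r)$ and $h=\beta_0\rho_J/(2D_r)$. The ratio tends to one as $\beta_0\to0$. For a sharp threshold, the pressure drop is thus due entirely to reactivation, which drives repeated stops and restarts in the surface layer.

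## IV. Conclusion and outlook

Keeping the full sensing kernel changes the phase diagram of the switching model qualitatively. The density of the coexisting arrested phase is capped by the sensing rule. For hard particles, coexistence ends at a finite close-packing density, where the liquid empties continuously. Below that threshold, an interface exists, the binodal is unique, and the pressure drop is strictly positive.

These results concern flat, monotone steady states with mean-field sensing. We have not addressed their stability, the dynamics of absorption, or the existence of interfaces for soft particles. The explicit constants also rely on the closure (4), which the result of Sec. III A does not need. They may therefore shift when collisions slow the rollers appreciably, and we do not claim that they apply quantitatively to the simulations or experiments of Ref. [3]. Equations (18) and (22) could be tested by lowering $\bar\rho$ at fixed particle size, for instance with feedback-controlled colloids [2], whose sensing range can be made large.

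## Appendix A: Proof of the kinetic result

Suppose that an interface with $\rho_A>2\rho_c$ obeys Eq. (7), with $\varepsilon\le1$ and $\rho_*>8\rho_c$. Below, $C$ denotes constants that depend only on the parameters listed in Sec. III A.

Choose the origin where $\tilde\rho=2\rho_c$. For $x\ge x_*-2d$ we have $\tilde\rho\ge\rho_*/4>2\rho_c$, so $x_*-2d>0$. Define

$$
\chi=\min(1,e^{x/\ell}),\qquad N=\int_{-\infty}^0\chi R\,dx\in(0,\infty).
$$

**Balance of switching events.** Multiply Eq. (3) by $\chi$ and integrate up to a large $L$. By Eq. (7),

$$
\int_{-\infty}^L\chi(\alpha R-\beta S)\le j_S(L)+v_0N/\ell .
$$

The kernel is even, and $\chi(y)\le e\chi(x)$ for $|x-y|\le\ell$. Therefore

$$
\int_{-\infty}^L\chi\beta S\le2e\beta_0\rho_cN+\beta_0\int_0^{L+\ell}R\tilde\rho .
$$

For $x>0$,

$$
\alpha-\beta_0\tilde\rho=(\alpha_0-\beta_0)(\tilde\rho-\rho_c)\ge(\alpha_0-\beta_0)\tilde\rho/2 .
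$$

As $L\to\infty$, both $j_S(L)$ and $\int_L^{L+\ell}R\tilde\rho$ vanish. We obtain

$$
\int_0^\infty R\tilde\rho\,dx\le CN. \tag{A1}
$$

This also bounds $\int_0^\infty R$ and $\int_0^\infty\alpha R$ by $CN$.

There is then a point $x_1\in(0,x_*-d)$ with $R(x_1)\le CN/\rho_*$. For finite $x_*$, this follows by restricting Eq. (A1) to $(x_*-2d,x_*-d)$. For $x_*=\infty$, it follows from $R\to0$.

**Momentum balance.** Define

$$
m_k=\int f\cos^k\theta\,d\theta,\qquad \hat m_k=m_k+\frac1{v_0}\int j\cos^{k-1}\theta\,d\theta .
$$

Taking moments of Eq. (2), and dropping the nonnegative term $\beta S/2$ in the second relation, gives

$$
v_0\hat m_2'=-(D_r+\alpha)m_1,\qquad v_0\hat m_3'\ge2D_rR-(4D_r+\alpha)m_2 . \tag{A2}
$$

For $x\le x_1$, the vanishing total current and Eq. (7) give $|m_1|\le\varepsilon R$ and $|\hat m_k-m_k|\le\varepsilon R$. Also, $|m_3|\le m_2\le R$. Integrating the first relation from $x$ to $x_1$ yields

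$$
m_2(x)\le\varepsilon R(x)+C(\varepsilon+\rho_*^{-1})N+C\varepsilon\int_{\min(x,0)}^0R . \tag{A3}
$$

**Contradiction.** Let $\psi=\chi$ for $x<0$, and $\psi=\exp[-\int_0^x(\ell^{-1}+\alpha/v_0)]$ for $x>0$. Then $(4D_r+\alpha)\psi\le C|\psi'|$. Multiplying the second relation in Eq. (A2) by $\psi$ and integrating by parts gives

$$
2D_rN\le2v_0R(x_1)+C\int_{-\infty}^{x_1}|\psi'|\,(m_2+\varepsilon R).
$$

We insert Eq. (A3) and use

$$
\int|\psi'|\le2,\qquad \int|\psi'|R\le CN,\qquad \int_{-\infty}^0dx\,\psi'(x)\int_x^0R=N .
$$

Dividing by $N$ leaves $2D_r\le C(\varepsilon+\rho_*^{-1})$. This is false for $\varepsilon$ small enough and $\rho_*$ large enough.

## Appendix B: Existence, uniqueness and threshold for hard particles

### 1. A fixed-point problem

Let $\mathcal C$ be the set of pairs $(\rho,r)$ such that:

- $\rho$ is nondecreasing, takes values in $[(1-2a)\rho_J,\rho_J]$, and equals $\rho_J$ for $x>0$;
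- $r$ is nonincreasing, takes values in $[0,1]$, and equals 1 for $x<0$.

Negative densities are allowed only as a device of the proof. The set $\mathcal C$ is convex, and it is compact in $L^1_{\rm loc}$ by Helly's theorem. Define

$$
Z=\frac{a(\tilde\rho-\bar\rho)_+}{\tilde r},\qquad \lambda=\rho_J-Z(0),\qquad b=\frac{a(\rho_J-\bar\rho)}{\rho_J}>1 .
$$

We have $\tilde r>0$ for $x<\ell$ and $\tilde\rho=\rho_J$ for $x\ge\ell$. So $Z$ is well defined, continuous and nondecreasing, with values in $[0,\infty]$. Since $\tilde r(0)\ge1/2$, we also have $\lambda\ge(1-2a)\rho_J$.

Consider the map

$$
\rho\mapsto\lambda+Z\quad(x<0),\qquad r\mapsto\frac{\rho_J}{\lambda_++Z}\quad(x>0). \tag{B1}
$$

It sends $\mathcal C$ to itself. By dominated convergence, it is continuous, jointly with the parameter $\bar\rho$. The Schauder–Tychonoff theorem gives a fixed point.

Every fixed point has the following limits.

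**On the right,** $r\le\tilde r/b$ for $x\ge\ell$, so $r\to0$. Also, $r>0$ wherever $\tilde r>0$, so $r>0$ everywhere and $Z$ is finite.

**On the left,** let $\rho_-$ be the limit of $\rho$. If $\rho_-=\rho_J$, then $Z=b\rho_J$ for $x\le0$, which requires $\tilde r(0)=1$. This contradicts $r\le\rho_J/Z(0)=1/b$ for $x>0$. So $\rho_-<\rho_J$.

Next, $\rho_-=\lambda+a(\rho_--\bar\rho)_+$. If $\rho_-\ge\bar\rho$, then $\tilde r\le1$ gives $\rho-\rho_-\ge a(\tilde\rho-\rho_-)$ for $x\le0$. Averaging over levels with Eq. (9) gives $1\ge a$, which is false. Hence $\rho_-=\lambda<\bar\rho$.

Fixed points with $\lambda>0$ are therefore exactly the interfaces solving Eq. (14), with $\rho_L=\lambda$.

### 2. Positivity of the liquid density

Suppose $\lambda\le0$. Equation (15) still holds with $\lambda$ in place of $\rho_L$, so

$$
2\delta\,Y\ge(a-1)(2\rho_c-\rho_J).
$$

The profile $r$ may now jump at the origin, so we set $\xi_q=\inf\{x:r(x)<q\}$. Letting $x\downarrow\xi_q$ in Eq. (B1) gives $aq(\tilde\rho-\bar\rho)\ge\rho_J\tilde r$ at $\xi_q$. Integration over $q$ yields

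$$
2a\delta\,X\le(a-1)(\rho_J-\rho_c).
$$

Combined with $Y\le2X$, these inequalities require $\rho_J\ge(2a+2)\rho_c/(a+2)$. Below this value, $\lambda>0$ and an interface exists.

Conversely, Eq. (17) with $\rho_L>0$ and $\eta\ge1/2$ requires $\rho_J<(4a+1)\rho_c/(2a+1)$.

### 3. Comparison of two interfaces

We use the sliding method [11]. Take two fixed points with the same $a$ and $\rho_J$, and with thresholds $\bar\rho_1\ge\bar\rho_2$. Write $\Lambda_i=(\lambda_i)_+$. We claim that $\Lambda_2\le\Lambda_1$.

Suppose instead that $\Lambda_2>\Lambda_1$, and set $y_i=\Lambda_i+Z_i$. Then

$$
\rho_i\le\min(y_i,\rho_J),\qquad r_i\ge\min(1,\rho_J/y_i),
$$

with equalities for $i=2$. Choose $M\ge\ell$ such that $Z_1=0$ for $x<-M$. Translate the second solution by $t$, writing $y_2^t(x)=y_2(x+t)$. Let $\mathcal T$ be the set of $t$ for which $y_2^t\ge y_1$ on $[-M,M]$. This set is closed and contains all large $t$.

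For $t\in\mathcal T$, the ordering extends to the whole line. For $x<-M$, it follows from $\Lambda_2>\Lambda_1$. For $x>0$, both solutions are close packed, so for $x>M$ they obey

$$
r_i=H_i(\tilde r_i),\qquad H_i(w)=\frac{\rho_Jw}{\Lambda_iw+b_i\rho_J}.
$$

Here $H_2\le H_1$ and $0\le H_1'\le1/b_1$. The number $\omega=\sup_{x>0}(r_2^t-r_1)_+$ thus satisfies $\omega\le\omega/b_1$, so it vanishes.

The global ordering gives $\rho_2^t\ge\rho_1$ and $r_2^t\le r_1$, hence $Z_2^t\ge Z_1$. It follows that $y_2^t\ge y_1+\Lambda_2-\Lambda_1$. This gap makes $\mathcal T$ open, so $\mathcal T=\mathbb R$. But $y_2^t(0)\to\Lambda_2<\rho_J\le y_1(0)$ as $t\to-\infty$, a contradiction.

Thus $\lambda_+$ is the same for all fixed points at given parameters, and it is nondecreasing in $\bar\rho$. It is continuous because $\mathcal C$ is compact and limits of fixed points are fixed points.

By homogeneity, at fixed $a$ and $K$ the ratio $\lambda_+/\rho_J$ depends only on $\bar\rho/\rho_J$. It is therefore positive exactly on an interval $\rho_c<\rho_J<\rho_J^*$, and it vanishes continuously at the upper end. Section B2 locates that end within the bounds (18).

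## Appendix C: The limit of a sharp sensing threshold

**Soft particles.** Equation (12) gives

$$
0<\tilde n-\bar\rho\le\min\left\{\rho_A,\frac{\rho_A^2}{a(\rho_A-n)}\right\}.
$$

Integrating, and using Eqs. (9) and (13),

$$
(\rho_A-\rho_L)(\rho_m-\bar\rho)=\int(\tilde n-\bar\rho)\,dn\le\rho_A^2\,\frac{1+\ln a}{a}\to0. \tag{C1}
$$

Equations (5) and (11) combine into

$$
(F^2)'=-\frac{4\mu}{v_0^2}\left[D_rF+\beta_0\tilde R\,(n-F)\right]p'(n). \tag{C2}
$$

The right-hand side is bounded uniformly as $\alpha_0\to\infty$. The functions $F$ are therefore equicontinuous, and $\rho_L^2\le C(\rho_A-\rho_L)$. Since $\rho_A>\bar\rho$, the gap $\rho_A-\rho_L$ stays away from zero. Equation (C1) then gives $\rho_m\to\bar\rho$.

Take a subsequence along which $\rho_L$, $\rho_A$ and $F$ converge. By Eq. (C1) and monotonicity, $\tilde n\to\bar\rho$ at every interior level. For two such levels $n<n'$, Eq. (8) gives

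$$
\tilde\rho(x_{n'})-\tilde\rho(x_n)\ge(n'-n)\left[\frac12-T\!\left(\frac{x_{n'}-x_n}{2}\right)\right].
$$

Hence $x_{n'}-x_n\to0$. Equicontinuity prevents $|dF|$ from concentrating at the endpoints, so

$$
\tilde R(x_n)=\int T(x_n-x_{n'})\,|dF(n')|\to\rho_L/2 .
$$

Passing to the limit in the integrated form of Eq. (C2) gives Eq. (21).

**Hard particles.** For $\bar\rho<\rho_J<2\bar\rho$, an interface exists at large $a$ by Eq. (18). Equation (17) gives $\rho_L\to2\bar\rho-\rho_J$, and Eq. (16) then gives $X\to1/4$.

Since $T(\xi_q-z_s)\le T(\xi_q)\le1/2$, this forces $\xi_q\to0$ for every $q\in(0,1)$. Hence $\tilde r(\xi_q)\to1/2$. By Eq. (5), the stopping rate at $\xi_q$ is $\alpha=\beta_0\tilde r\,(\rho_J/q-\rho_L)$. Equation (4) and dominated convergence give

$$
\frac{P_A}{P_L}=\int_0^1\frac{D_r\,dq}{D_r+\alpha}\to\int_0^1\frac{q\,dq}{cq+h},
$$

which is Eq. (22).
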